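# Beyond the Linear Guess: A Continuum of Equilibria in Gaussian Demand-Schedule Markets with Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markets in which privately informed traders compete in demand schedules are routinely solved by guessing that the equilibrium is linear. We show that this guess leaves out a continuum of equilibria. In the symmetric linear-quadratic Gaussian market with at least three traders and inelastic noise supply, every sufficiently large expected loss of the noise traders is attained in some symmetric equilibrium. Prices in these equilibria have heavier tails than any normal distribution. With private values the result holds under every rule for rationing tied orders, and with independent private values the equilibria are in pure strategies. With interdependent values, including common values, strategies may be mixed and the rationing rule is part of the solution.

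## 1 Introduction

A large trader who submits a demand schedule both moves the price and learns from it. Since Kyle (1989), the standard way of handling these two forces has been to assume Gaussian shocks, guess that schedules are linear, and verify the guess. This method underpins much of what we know about price impact in financial, Treasury and electricity markets. It does not reveal whether other equilibria exist. If they do, market depth is not determined by the primitives.

There are reasons to expect either answer. Without private information, uniform-price auctions are known to have non-linear equilibria in which traders keep the market thin. These are obtained from an ordinary differential equation, and the construction breaks down under private information, because a trader facing non-linear rivals no longer knows the slope of her residual supply. On the other side, the linear equilibrium is unique in the one-period Kyle (1985) model of market orders (Monteiro and Tourky, 2026). To our knowledge, the question has remained open for demand schedules with Gaussian private information and three or more traders.

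In this paper, we settle it for the symmetric market with quadratic holding costs and Gaussian noise traders. For all parameter values there is a threshold such that every expected loss of the noise traders above it arises in equilibrium (Proposition 1). None of these equilibria is linear, because their prices are not Gaussian (Proposition 2). With private values, rationing is irrelevant, and with independent private values no trader randomises (Proposition 3). Thus, even in the simplest case, the linear equilibrium is one of a continuum of pure symmetric equilibria.

We do not solve the traders' first-order conditions. Instead, we add price limits and a position limit, tune the position limit until the noise traders' loss hits a target, and then remove the limits. The central step is an inequality for the tail of the price distribution. It comes from summing the gains from one deviation across traders, which makes the unknown slopes of their schedules cancel.

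Section 2 discusses related work and Section 3 sets up the model. Section 4 constructs the equilibria, and Section 5 studies their prices and ties. Section 6 concludes. Appendix A contains the proofs.

## 2 Related Literature

**Linear equilibria.** Kyle (1989), Vayanos (1999), Vives (2011) and Rostek and Weretka (2012) characterise linear equilibria under Gaussian private information. We combine the quadratic payoffs of the last two papers with Kyle's noise traders. Klemperer and Meyer (1989) show that unbounded shocks select the linear equilibrium when costs are common knowledge and outside demand is elastic.

**Non-linear equilibria.** Seemingly collusive equilibria go back to Wilson (1979) and Back and Zender (1993). Wang and Zender (2002) obtain families of them with random supply; see also Glebkin, Malamud and Teguia (2023). Wang and Zender consider asymmetric information too, but their low-revenue results are for symmetric information. Burkett and Woodward (2020) characterise when multi-unit auctions have equilibria in which the price almost always equals the reserve price. In our market there is no reserve price and supply is unbounded in both directions.

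The closest paper on double auctions is Du and Zhu (2017), whose model has no noise traders. They construct non-linear *ex post* equilibria for two traders, and rule them out for four or more traders, and for three with private values. We study Bayesian equilibria for every $n\ge3$.

**Existence methods.** We use the distributional strategies of Milgrom and Weber (1985). Our treatment of ties, including the passage to the limit from perturbed games, follows Jackson, Simon, Swinkels and Zame (2002). That ties do not matter under private values parallels Jackson and Swinkels (2005), and our monotonicity argument is in the spirit of McAdams (2003). The idea that a price cap and a capacity constraint jointly pin down a supply function equilibrium is due to Holmberg (2008).

## 3 Model

**Traders.** There are $n\ge3$ traders. Trader $i$ observes a signal $s_i$. Signals are jointly normal with mean 0, variance 1 and pairwise correlation $r\in(-\frac1{n-1},1)$. Given all signals, her expected value of the asset is
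$$\theta_i=as_i+b\sum_{j\ne i}s_j,\qquad a,b\in\mathbb R .$$
Values are *private* if $b=0$ and *common* if $a=b$. We work with the *discount* $y=-p$ in place of the price $p$. Buying $q$ units at discount $y$ yields
$$u(\theta_i,y,q)=(\theta_i+y)q-\tfrac{\mu}{2}q^2,\qquad \mu>0 .$$
Noise traders sell $z\sim N(0,1)$ units, independently of everything else.

**Schedules.** A schedule is a non-decreasing function $S:\mathbb R\to[-\infty,\infty]$, that is, a downward-sloping demand curve. Its graph consists of the finite pairs $(y,q)$ with $S(y-)\le q\le S(y+)$. We identify schedules that agree almost everywhere. Under convergence at continuity points, they form a compact metrisable space.

An outcome $(Y,q_1,\dots,q_n)$ *clears the market* if each $(Y,q_j)$ lies on the graph of $S_j$ and $\sum_jq_j=z$. If no outcome clears, payoffs are $-\infty$. An expected payoff whose negative part is not integrable also counts as $-\infty$.

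**Rationing.** Two schedules *tie* if they jump at the same discount, in which case several allocations may clear the market. Each trader sends a *message*, consisting of a schedule and a report of her signal. A *rationing rule* maps the messages and $z$ to a lottery over clearing outcomes. Reports can therefore matter only when the schedules leave the outcome undetermined.

**Definition 1 (Symmetric equilibrium).** A symmetric equilibrium consists of a rationing rule and a law $\sigma$ of $(s,S)$, with standard normal first marginal, that satisfy the following. If every other trader $j$ reports truthfully and draws her schedule from $\sigma(\cdot\mid s_j)$, then for $\sigma$-almost every $(s,S)$ the message $(s,S)$ is optimal for a trader with signal $s$. The equilibrium is *pure* if $S$ is almost surely a function of $s$.

We measure illiquidity by the noise traders' expected loss, $\Lambda=E[Yz]$.

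### 3.1 Discussion

Zero mean values and unit variances are normalisations. Common values with $r>0$ cover Kyle's information structure, in which signals equal the asset's value plus independent errors.

Two assumptions are substantive. First, schedules slope downwards, as collections of limit orders do, whereas Kyle (1989) and Vives (2011) also admit upward-sloping ones. Second, we model risk aversion by a quadratic holding cost, not by exponential utility.

With private values, the familiar linear equilibrium is $S_i(y)=\frac{n-2}{(n-1)\mu}(\theta_i+y)$. In any linear equilibrium the price is normally distributed.

## 4 Solving the Model

Below, $f$ and $\bar F$ are the standard normal density and survival function, and $C,c>0$ are constants that may change from line to line. Every statement has a mirror image, obtained by reversing the signs of signals, supply, discounts and quantities.

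**A benchmark.** Suppose that $a=b=0$. The first-order condition for a common schedule $S$ is $(n-1)(y-\mu S)S'=S$, which is solved by
$$y=\tfrac{n-1}{n-2}\,\mu S+A\,S|S|^{n-2},\qquad A\ge0. \tag{1}$$
The linear equilibrium has $A=0$. The free constant acts as a boundary condition at infinity. We will impose such a condition at a finite distance and then move it away.

**An auxiliary market.** For an integer $k\ge5$ and a *position limit* $Q\in[1,\bar Q_k]$, the market $\mathcal M(k,Q)$ differs from the original in three ways.

1. Schedules take values in $[-Q,Q]$.
2. A dealer, indexed by 0, keeps $Y$ in $[-k,k]$. Her schedule is 0 on $(-k,k)$ and $\pm\infty$ beyond $\pm k$.
3. A submitted schedule $S_i$ is executed as $S_i(\cdot+\nu_i)$. The errors $\nu_i$ are unobserved, independent and uniform on $[-\eta_k,\eta_k]$.

The errors ensure that ties have probability zero. We choose $\bar Q_k\ge1$, and then $\eta_k\in(0,1/k)$, so that
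$$nE\big(\theta_1+k-\tfrac{\mu}{2}\bar Q_k\big)^+\le e^{-k^2},\qquad n\eta_k\big(E|\theta_1|+k+\mu\bar Q_k+2k\bar Q_k\big)\le e^{-2k^2}. \tag{2}$$

**Adding demand.** Consider a trader who demands slightly more at all discounts above $y$. She gains on the units her rivals give up, and loses by raising the price of the units she already buys. Each of these terms depends on the rivals' random slopes. Their sum over traders is much simpler, because the rivals' shares of a marginal unit add up to $n-1$ and the quantities add up to $z$.

Let $G(y)=P(Y\ge y)$ and define
$$\psi(t)=t\,(K_t^2+K_t+1),\qquad K_t=\sqrt{2\log(e/t)},\qquad\psi(0)=0 .$$
The function $\psi$ is increasing on $[0,1]$, and $\psi(t)\sim2t\log(1/t)$ as $t\to0$.

**Lemma 1.** *Fix $\varepsilon\in(0,1)$. There are $C,c>0$, depending only on $\varepsilon$ and the primitives, such that every symmetric equilibrium of $\mathcal M(k,Q)$ satisfies*
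$$E[q_i^-Y;\,Y\ge y]\le Ce^{-cy^2}\qquad(y\ge4), \tag{3}$$
$$(n-1-\varepsilon)\,yG(y)\le\int_y^\infty\psi(G(x))\,dx+Ce^{-cy^2}+\Delta\qquad(y\ge5), \tag{4}$$
*where $\Delta=nE[(\theta_1+Y-\frac\mu2Q)^+;\,q_1\ge Q/2]$.*

The term $\Delta$ is the only trace of the position limit. When it is negligible, (4) says that light tails at extreme prices force light tails at moderate prices.

**Lemma 2.** *Fix $\gamma\in(\frac2{n-1},2)$ and $\varepsilon\in(0,1)$ with $n-1-\varepsilon>2/\gamma$. There is a number $\Lambda_\gamma$, depending only on these constants and the primitives, with the following property. Suppose that the tails of $Y$ and $-Y$ satisfy (4) with $e^{-y^2}$ in place of $\Delta$, and that $P(|Y|\ge y)<\exp(-y^\gamma)$ for all large $y$. Then $E[Yz]\le\Lambda_\gamma$.*

Since $n\ge3$, we can set $\Lambda_0=\Lambda_{3/2}$.

**Choosing the position limit.** If $Q=1$, the price often hits its limits and the loss is of order $k$. If $Q=\bar Q_k$, Lemma 2 bounds the loss by $\Lambda_0$. A fixed-point argument delivers the values in between.

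**Lemma 3.** *Let $\Lambda>\Lambda_0$. For every large $k$ there is a $Q_k$ such that $\mathcal M(k,Q_k)$ has a symmetric equilibrium with $E[Yz]=\Lambda$.*

**Removing the limits.** The remaining danger is that the loss comes from ever rarer and more extreme prices, and so disappears in the limit. Competition prevents this. Any trader could profit by bidding for one unit at a deep discount, unless her $n-1$ rivals are unlikely to let the price fall that far. All $n$ traders together are less likely still to do so.

**Lemma 4.** *In the equilibria of Lemma 3, $Q_k\to\infty$. Moreover, there is an $\alpha>1$ such that $E|Y|^\alpha$ and every moment of $q_i$ are bounded uniformly in $k$.*

Letting $k\to\infty$ now gives the main result.

**Proposition 1.** *For every $\Lambda>\Lambda_0$, the market of Section 3 has a symmetric equilibrium in which the noise traders' expected loss equals $\Lambda$.*

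## 5 Prices and Ties

### 5.1 Prices

Inequality (4) survives the limit, this time without $\Delta$. By Lemma 2, a large loss is then incompatible with light tails.

**Proposition 2.** *Let $\gamma\in(\frac2{n-1},2)$ and $\Lambda>\max\{\Lambda_0,\Lambda_\gamma\}$. In the equilibrium constructed for Proposition 1,*
$$P(|p|\ge y)\ge\exp(-y^\gamma)\quad\text{for arbitrarily large }y .$$

Taking $\gamma=3/2$ shows that none of the equilibria in Proposition 1 is linear. If $n\ge4$ and $\Lambda$ is large, the price has no finite exponential moment, although all shocks are Gaussian. The exponent $2/(n-1)$ is the one produced by (1) with $A>0$.

### 5.2 Ties

A trader with private values knows which units she wants at a tied price. She can secure them by shading her bid slightly, so ties cannot persist. If signals are also independent, a higher signal raises her marginal value without changing her beliefs, which rules out mixing.

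**Proposition 3.** *Suppose that $b=0$, and let $\sigma$ be a strategy from Proposition 1.*

*(i) Ties have probability zero, and $\sigma$ is an equilibrium under every rationing rule.*

*(ii) Equilibrium schedules are finite at every price.*

*(iii) If in addition $r=0$ and $a>0$, the equilibrium is pure and demand is non-decreasing in the signal.*

## 6 Concluding Remarks

Gaussian private information and unbounded noise do not single out the linear equilibrium of demand-schedule competition. The same primitives support every sufficiently high level of illiquidity. A prediction based on the linear equilibrium therefore rests on a selection, such as a restriction on the tails of prices.

Several questions remain open. We have not identified the smallest equilibrium loss. We do not know whether mixing can be avoided under correlated signals, or endogenous rationing under interdependent values. Finally, the argument does not cover exponential utility, upward-sloping schedules, or markets without inelastic noise.

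## Appendix A: Omitted Proofs and Derivations

### A.1 Preliminaries

**Fact 1.** *Let $(Y,q)$ clear the schedules $S_j$ at supply $z$, where $z$ is not one of the countably many numbers $\sum_jS_j(x+)$ with $x$ rational. Let $(Y^k,q^k)$ clear schedules $S_j^k\to S_j$ at supplies $z^k\to z$. Then $Y^k\to Y$. If $S_i$ ties with no other schedule, then also $q_i^k\to q_i$.*

For $x>Y$ we have $\sum_jS_j(x+)\ge z$. The inequality is strict, since otherwise equality would hold at a rational point of $(Y,x)$. The reverse strict inequality holds for $x<Y$. At common continuity points these inequalities persist for large $k$, so $Y^k\to Y$. Without a tie, either $S_i$ or all other schedules are continuous at $Y$, which gives $q_i^k\to q_i$.

Constant sequences show that $Y$, and without ties $q_i$, are unique. The condition on $z$ holds almost surely.

**Comparing schedules.** Fix $z$ and the rivals' schedules. Trader $i$'s *residual supply curve* is the set of pairs $(y,q)$ such that the rivals can absorb $z-q$ at discount $y$. Wherever we use it, this is a connected non-increasing curve along which $q$ takes all real values. Order its points so that later points have higher $y$ or lower $q$.

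The *top point* of a schedule $S$ is the first point of the curve with $q\le S(y+)$. It is the clearing point that gives the trader the largest quantity. By definition, the top point of $S\vee S'$ is the earlier of the top points of $S$ and $S'$, and that of $S\wedge S'$ is the later.

Let $S$ have top point $(Y,q)$ and payoff $u$. We use two modifications of $S$, with new top point $(\tilde Y,\tilde q)$ and new payoff $\tilde u$.

*Capping at $K\ge0$* replaces $S$ by $S\wedge K$. Nothing changes unless $q>K$, in which case $\tilde q=K$ and $\tilde Y\ge Y$. With $d=(q-K)^+$, direct calculation and concavity in $q$ give
$$\tilde u-u\ge d\big(\mu K+\tfrac\mu2d-\theta_i-Y\big),\qquad\tilde u\ge-u^- . \tag{5}$$

*Covering at $h$* replaces $S(y)$ by $S(y)^+$ for $y\ge h$. Nothing changes unless $q<0$ and $Y\ge h$. In that case $q\le\tilde q\le0$ and $\tilde q(\tilde Y-h)=0$, so
$$\tilde u-u=|q|(Y-h)+(\tilde q-q)(\theta_i+h)+\tfrac\mu2(q^2-\tilde q^2).$$
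Since $q^2-\tilde q^2\ge(\tilde q-q)^2$, in all cases
$$\tilde u-u\ge q^-(Y-h)^+-\frac{((\theta_i+h)^-)^2}{2\mu}. \tag{6}$$
The same reasoning applies to the two mirror-image operations.

### A.2 Proof of Lemma 1

To prove (3), cover the submitted schedule at $y/2$. The executed threshold $h$ is within 1 of $y/2$, so $Y-h\ge Y/4$ whenever $Y\ge y\ge4$. The deviation is unprofitable and $\theta_i$ is Gaussian, so (6) gives (3).

Inequality (4) is trivial for $y>k$, so let $5\le y\le k$. Put $w=e^{-k^2}$. Let $\chi$ equal 0 below $y-w$ and 1 above $y$, and be linear in between. Let $\omega(q)=\min\{1,2(1-q/Q)\}$. For $0<\tau<Q/2$, the function $S+\tau\chi\,\omega(S)$ is a feasible schedule.

Fix signals, schedules and errors for which there are no ties. As supply varies, the clearing outcomes form a curve. Parametrise it by $t=Y+z$. Then $Y$, $z$ and $q_0,\dots,q_n$ are non-decreasing 1-Lipschitz functions of $t$.

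Trader $i$'s deviation replaces $q_i$ by $q_i+\tau g$ and $z$ by $z+\tau g$, where $g=\chi(Y+\nu_i)\omega(q_i)$. Averaged over supply, her payoff is
$$\int u(\theta_i,Y,q_i+\tau g)\,f(z+\tau g)\,(z'+\tau g')\,dt .$$
After an integration by parts, its derivative at $\tau=0$ is $\int gD_if(z)\,dt$, where
$$D_i=(\theta_i+Y-\mu q_i)(z'-q_i')-q_iY' .$$
For fixed $k$, the difference quotients are bounded by a constant times $1+|\theta_i|$. Hence $E\int gD_if(z)\,dt\le0$ in equilibrium.

We now replace $g$ by $\chi(Y)$. First, $|\chi(Y+\nu_i)-\chi(Y)|\le\eta_k/w$ and
$$\int|D_i|f(z)\,dt\le|\theta_i|+k+\mu Q+2kQ .$$
By (2), dropping $\nu_i$ therefore costs at most $e^{-k^2}$ in total. Second, $\omega(q_i)<1$ only if $q_i>Q/2$, and then $D_i\le(\theta_i+Y-\frac\mu2Q)^+z'$. Consequently,
$$E\int\chi(Y)\sum_{i=1}^nD_i\,f(z)\,dt\le e^{-k^2}+\Delta. \tag{7}$$

Where $\chi(Y)>0$, we have $Y>0$ and $q_0\ge0$, so $\sum_iq_i^+\le|z|+\sum_iq_i^-$. In addition, $0\le z'-q_i'\le z'$ and $\sum_i(z'-q_i')\ge(n-1)z'$. Finally, $q_0Y'=0$ almost everywhere. With $W=\sum_i|\theta_i|+\mu|z|$, these facts give
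$$\sum_iD_i\ge\Big((n-1)Y-W-\mu\sum_iq_i^-\Big)z'-zY' .$$
Let $Z(x)$ be the traders' total executed demand at discount $x$. Then (7) implies
$$E\Big[\chi(Y)\Big((n-1)Y-W-\mu\sum_iq_i^-\Big)\Big]\le\int_y^kE[Z(x)f(Z(x))]\,dx+2e^{-k^2}+\Delta, \tag{8}$$
where we bounded the integral over $[y-w,y]$ by $w$.

On the support of $\chi$, we have $W\le\varepsilon Y+(W-\varepsilon(y-1))^+$. By (3) and the Gaussian tail of $W$, the left side of (8) is at least $(n-1-\varepsilon)yG(y)-Ce^{-cy^2}$.

For the right side, note that for $K\ge1$ and every real $Z$,
$$Zf(Z)\le(K^2+1)\bar F(Z)+Kf(K).$$
This is trivial for $Z\le0$ and for $Z>K$. In between, it follows from the Mills bound $Zf(Z)\le(1+Z^2)\bar F(Z)$. Since $E\bar F(Z(x))=G(x)$, the choice $K=K_{G(x)}$ gives $E[Z(x)f(Z(x))]\le\psi(G(x))$. As $e^{-k^2}\le e^{-y^2}$, (4) follows. ∎

### A.3 Proof of Lemma 2

We have
$$\int_y^\infty\psi(e^{-x^\gamma})\,dx=\big(2/\gamma+o(1)\big)\,y\,e^{-y^\gamma}\qquad(y\to\infty).$$
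Since $\gamma<2$ and $n-1-\varepsilon>2/\gamma$, there is a $y_\gamma\ge5$ such that, for all $y\ge y_\gamma$,
$$(n-1-\varepsilon)ye^{-y^\gamma}>\int_y^\infty\psi(e^{-x^\gamma})\,dx+Ce^{-cy^2}+e^{-y^2}.$$

The set $\{y\ge y_\gamma:G(y)\ge e^{-y^\gamma}\}$ is bounded by assumption. If it were non-empty, it would contain its supremum, because $G$ is left-continuous. At that point the last display and the monotonicity of $\psi$ would contradict (4). Hence the set is empty, and the same holds for $-Y$.

Thus $P(|Y|\ge y)\le2e^{-y^\gamma}$ for all $y\ge y_\gamma$. This bounds $E[Yz]\le(EY^2)^{1/2}$ by a constant $\Lambda_\gamma$. ∎

### A.4 Proof of Lemma 3

Write submitted schedules as $QX$, where $X$ takes values in $[-1,1]$. The laws of $(s,X)$ with standard normal first marginal form a compact convex set $\mathcal D$.

By Fact 1 and bounded convergence, a trader's payoff, averaged over $z$ and the errors, is continuous in $Q$, the signals and the schedules. It is bounded by a constant times $1+|\theta_i|$. The signals have a continuous density with respect to the product of their marginals, and these marginals are fixed. Hence the expected payoff from playing $\sigma'$ against $\sigma$ is continuous in $(\sigma',\sigma,Q)$ and linear in $\sigma'$. The loss $L(\sigma,Q)=E[Yz]$ is continuous for the same reason.

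Map $(\sigma,Q)\in\mathcal D\times[1,\bar Q_k]$ to the pairs $(\sigma',Q')$ in which $\sigma'$ is a best reply and $Q'$ maximises $Q'(L(\sigma,Q)-\Lambda)$. This correspondence has a closed graph and non-empty convex values. By the Kakutani–Fan–Glicksberg theorem it has a fixed point.

If $L<\Lambda$ at the fixed point, then $Q=1$. Thus $Y=k$ for $z>n$ and $Y=-k$ for $z<-n$. As $Y$ is non-decreasing in $z$, we get $L\ge2kE[z;z>n]$, which exceeds $\Lambda$ for large $k$.

If $L>\Lambda$, then $Q=\bar Q_k$, so $\Delta\le e^{-k^2}$ by (2). Since $|Y|\le k$, Lemma 2 applies and gives $L\le\Lambda_0<\Lambda$.

Both cases are impossible, so $L=\Lambda$. ∎

### A.5 Proof of Lemma 4

In this proof, constants may depend on $\Lambda$ but not on $k$, and $S_j$ denotes an executed schedule.

**Prices.** The dealer's trade has the sign of $Y$, so $Y\sum_{i\ge1}q_i\le Yz$. Each trader's equilibrium payoff is therefore at most $\Lambda/n+E\theta_1^2/(2\mu)$.

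Fix $y\in[4,k]$ and put
$$T_i=\sum_{j\ge1,\,j\ne i}S_j(y)^+,\qquad\hat Z=\sum_{j\ge1}S_j(y)^+ .$$
Suppose trader $i$ demands one unit at discounts of at least $y-1$, and nothing otherwise. She receives the unit whenever $z>T_i+1$, and her payoff is always at least $q_i(y-2-\mu/2)-|\theta_i|$. This deviation is unprofitable, so
$$E\bar F(T_i+1)\le C/y. \tag{9}$$

Almost surely on $\{Y\ge y\}$ we have $q_j\ge S_j(y)$ for all $j\ge1$, and hence $\hat Z\le z+\sum_jq_j^-$. By (3),
$$G(y)\le E\bar F(\hat Z-1)+Ce^{-cy^2}. \tag{10}$$

We use the following form of the Brascamp–Lieb (1976) inequality; see Chen, Dafnis and Paouris (2015, Theorem 1). *If $\xi$ is a standard Gaussian vector, the $P_i$ are orthogonal projections, and $\lambda>0$ satisfies $\lambda\sum_iP_i\le I$, then for all non-negative measurable $h_i$,*
$$E\prod_ih_i(P_i\xi)^\lambda\le\prod_i\big(Eh_i(P_i\xi)\big)^\lambda .$$

Generate each trader's randomisation and error from one additional independent normal variable. These variables and the signals are $2n$ linearly independent linear functions of a standard Gaussian vector $\xi\in\mathbb R^{2n}$. Let $P_i$ project onto the span of those belonging to $i$'s rivals, so that $T_i$ is a function of $P_i\xi$. The $n$ ranges intersect only at 0, so the largest eigenvalue of $\sum_iP_i$ is below $n$. We can thus choose $\lambda\in(\frac1n,\frac1{n-1})$ with $\lambda\sum_iP_i\le I$.

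Choose $\beta<1<\beta'$ with $\beta/\beta'=\lambda(n-1)$. Since $0\le T_i\le\hat Z$ and $\sum_iT_i=(n-1)\hat Z$, we have $\sum_iT_i^2\le(n-1)\hat Z^2$. Therefore
$$\bar F(\hat Z-1)\le Ce^{-\beta\hat Z^2/2}\le C\prod_i\big(e^{-\beta'T_i^2/2}\big)^\lambda\le C\prod_i\bar F(T_i+1)^\lambda .$$
Together with (9) and (10), the Brascamp–Lieb inequality gives
$$G(y)\le Cy^{-n\lambda},\qquad n\lambda>1. \tag{11}$$
This and its mirror image bound $E|Y|^\alpha$ for any $\alpha\in(1,n\lambda)$. Moreover, $P(z>nQ_k)\le G(k)\to0$, so $Q_k\to\infty$.

**Quantities.** Let $K\ge8/\mu$ and $d=(q_i-K)^+$. Capping at $K$ is unprofitable, so (5) gives
$$\tfrac\mu2Ed^2\le E\big[d\,(\theta_i-\tfrac\mu2K)^+\big]+E\big[dY;\,Y\ge\tfrac\mu2K\big].$$
The first term on the right is at most $\frac\mu4Ed^2+Ce^{-cK^2}$. In the second, $d\le(z-K)^++\sum_jq_j^-$, so Hölder's inequality and (3) bound it by $Ce^{-cK^2}$. Hence $Ed^2\le Ce^{-cK^2}$. With its mirror image, this bounds all moments of $q_i$. ∎

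### A.6 Proof of Proposition 1

**The limit.** Let $m_j=(s_j,S_j)$ denote trader $j$'s signal and submitted schedule. By Lemma 4, the joint laws of $(m_1,\dots,m_n,z,Y,q)$ converge weakly along a subsequence. In the limit, $z$ is independent of the messages, and schedules are drawn independently given signals, according to a common law $\sigma$.

The errors vanish, and the dealer trades with vanishing probability. Hence the limit outcome clears the limit schedules almost surely. By Lemma 4, $Yz$ and the payoffs are bounded in $L^{\alpha'}$ for some $\alpha'>1$. Thus $E[Yz]=\Lambda$ in the limit, and equilibrium payoffs converge to the limit payoff $U$.

Almost surely $S(y)\to\pm\infty$ as $y\to\pm\infty$. Otherwise, with positive probability, all $n$ schedules would be bounded on the same side, and extreme supplies would not clear. The rivals' graphs also share a discount almost surely. Residual supply curves therefore have the properties stated in A.1.

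Let $V_k(s)\ge0$ be the highest payoff available to signal $s$ in the $k$th equilibrium, and put $V=\liminf_kV_k$. By Fatou's lemma, $EV(s_i)\le U$. It suffices to find a rule that reproduces the limit law, and under which no message gives signal $s$ more than $V(s)$. The prescribed messages earn $U$ on average, so they then earn exactly $V(s)$ almost surely and are optimal.

**Conforming messages.** Let $\rho$ be the conditional law of $(Y,q)$ given $(m_1,\dots,m_n,z)$ in the limit. Let $\ell(s,s',s_{-i})$ be the density of $s_{-i}$ given $s_i=s$, relative to its density given $s_i=s'$. Under $\rho$, a trader with signal $s$ who sends message $m$ earns
$$v(s,m)=E\Big[\ell(s,s_i,s_{-i})\,u\Big(as+b\sum_{j\ne i}s_j,\,Y,\,q_i\Big)\,\Big|\,m_i=m\Big].$$
In the $k$th market, the same expression is the payoff from submitting the schedule in $m$, so it is at most $V_k(s)$.

Multiply by a continuous, compactly supported $\varphi(m)\ge0$ and take expectations. On the support of $\varphi$, the ratio $\ell$ has bounded moments of all orders, so we can pass to the limit:
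$$E[\varphi(m_i)v(s,m_i)]\le V(s)\,E\varphi(m_i).$$
Hence, for each $s$, we have $v(s,m)\le V(s)$ for $\sigma$-almost every $m$.

For almost every $m$, the variable $(1+|Y|)(1+q_i^2)$ has a finite conditional moment of some order above one. By Hölder's inequality, $v(\cdot,m)$ is then continuous. Choose a countable set of signals $s$ for which the points $(s,V(s))$ are dense in the graph of $V$. Discarding countably many null sets gives a Borel set $M$ with $\sigma(M)=1$ such that
$$v(s,m)\le V(s)\quad\text{for every }s\text{ and every }m\in M .$$
We may take the same $M$ for all traders. We may also assume that, for $m\in M$, the law $\rho$ clears the market for almost every $(m_{-i},z)$.

**The rule.** If all messages lie in $M$, use $\rho$. If exactly one does not, give its sender her top point. Should her clearing quantities be unbounded above, give her a lottery over them with infinite variance, which is worth $-\infty$. In all remaining cases, including those in which $\rho$ fails to clear, use any Borel selection of clearing outcomes.

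**Other messages.** Call $y$ an *atom* if a schedule drawn from $\sigma$ jumps at $y$ with positive probability. Atoms are discontinuities of the monotone function $E\tanh S(y+)$, so there are countably many.

First let $S$ be bounded, with $yS(y)\ge0$ for large $|y|$. Its payoff is bounded below by $-C(1+|\theta_i|)$. For all but countably many $\delta\in(0,1)$, the schedule $S(\cdot+\delta)$ does not jump at an atom, and so almost surely ties with no rival. It is feasible in the $k$th market for large $k$.

By Skorokhod's representation, Fact 1 and Fatou's lemma, $S(\cdot+\delta)$ earns at most $V(s)$ in the limit market. As $\delta\downarrow0$, its trading point converges to the top point of $S$. Indeed, it is never later than that point, and its limit points lie on the graph of $S$. A second use of Fatou's lemma shows that $S$ earns at most $V(s)$.

Now let $S$ be any schedule whose expected payoff exceeds $-\infty$, so that its top point exists almost surely. Obtain $S_K$ by capping at $K$, covering at $K$, and performing both mirror-image operations. Then $S_K$ is of the kind just considered. In each state it has the same top point as $S$ once $K$ is large. By (5) and (6), its payoff is at least $-u^--\theta_i^2/\mu$, where $u$ is the payoff from $S$. By Fatou's lemma, $S$ too earns at most $V(s)$. ∎

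### A.7 Proof of Proposition 2

Let $k\to\infty$ in (4). Since $Q_k\to\infty$, Lemma 4 implies that $\Delta\to0$. By (11), the integrals converge by dominated convergence. The limit tail therefore satisfies (4) with $\Delta=0$ at its continuity points, and by left-continuity at every $y>5$. Here we may take $y_\gamma>5$ in Lemma 2.

The mirror image holds too. If the proposition failed, Lemma 2 would give $\Lambda\le\Lambda_\gamma$, a contradiction. ∎

### A.8 Proof of Proposition 3

Let $B_i(y)=(\theta_i+y)/\mu$ be trader $i$'s price-taking demand. She knows this function because $b=0$.

**(i)** Given an equilibrium schedule $S$, define
$$S_\delta(y)=\operatorname{median}\{S(y-\delta),\,B_i(y),\,S(y+\delta)\}.$$
For all but countably many $\delta$, this schedule does not jump at an atom. It then almost surely trades at a unique point $(Y_\delta,q_\delta)$.

Let $(Y,x)$ be any point at which $S$ can trade. Since $S_\delta$ lies between $S$ and $B_i$, the point $(Y_\delta,q_\delta)$ lies on the residual supply curve between $(Y,x)$ and the trading point of $B_i$. Hence $q_\delta$ lies between $x$ and $B_i(Y_\delta)$. Also, $|Y_\delta-Y|\le\delta$ almost surely, since $S(\cdot-\delta)\le S_\delta\le S(\cdot+\delta)$ and $Y$ is unique. By concavity,
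$$u(\theta_i,Y_\delta,q_\delta)\ge u(\theta_i,Y_\delta,x)\ge u(\theta_i,Y,x)-\delta|x| .$$

Let $q_i^*$ be the clearing quantity that $i$ likes best at $Y$. Taking $x=q_i$ gives an integrable lower bound. Taking $x=q_i^*$ and applying Fatou's lemma shows that her equilibrium payoff is at least $Eu(\theta_i,Y,q_i^*)$. By strict concavity, $q_i=q_i^*$ almost surely, for every $i$.

Suppose that $y$ is an atom. A schedule that jumps at $y$ satisfies $S(y-)<B_i(y)$ or $S(y+)>B_i(y)$. Say the first case has positive probability; the second is its mirror image. The law of the signals is equivalent to the product of its marginals. So, with positive probability,
$$x_j:=\min\{S_j(y+),B_j(y)\}>S_j(y-)\quad\text{for all }j,$$
and $0<\sum_jx_j-z<\min_j(x_j-S_j(y-))$.

On this event $Y=y$. Each trader could receive $x_j$, with one rival absorbing the shortfall, so $q_j^*=x_j$ for all $j$. But then $\sum_jq_j>z$, a contradiction.

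There are thus no atoms, and any schedule ties with a rival with probability zero. By Fact 1, no trader's payoff from any message depends on the rationing rule.

**(ii)** Suppose that $S(y)=\infty$ with positive probability. Then, with positive probability, all schedules are infinite at $y$ and $z>\sum_jB_j(y)^+$. On this event $Y\le y$, and some trader receives $q_i>B_i(Y)^+$.

Let her deviate to $S\wedge B_i^+$. Whenever her outcome changes, we have $q_i\ge0$ and $\tilde Y\ge Y$, and she earns $((\theta_i+\tilde Y)^+)^2/(2\mu)$. This is at least her original payoff, and strictly more if $q_i>B_i(Y)^+$. The deviation is profitable, a contradiction. The case $S(y)=-\infty$ is the mirror image.

**(iii)** With $r=0$, beliefs about rivals do not depend on one's own signal. Let $(s,S)$ and $(s',S')$ be independent draws from $\sigma$ with $s<s'$. Let $q$ and $q'$ be the quantities they obtain against the same rivals and supply.

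Switching signal $s$ to $S\wedge S'$ and signal $s'$ to $S\vee S'$ exchanges their outcomes whenever $S$ trades earlier than $S'$. The two gains add up to $a(s'-s)E(q-q')^+$. Neither gain is positive, so $q\le q'$ almost surely.

By (i), the function $H(y)=E\tanh S(y)$ is continuous. Fix $y$ in the support of $dH$. Almost surely both $S$ and $S'$ are continuous at $y$. Suppose that $S(y)>S'(y)$. Then $S>x_2>x_1>S'$ on an open interval around $y$, for some $x_1<x_2$. This interval contains points $y_1<y_2$ such that the rivals' total demand $T$ satisfies $T(y_1)<T(y_2)$ with positive probability. When in addition $z-T(y_1)\in(x_1,x_2)$, we get $q\ge z-T(y_1)>q'$, a contradiction.

Hence $S(y)\le S'(y)$ almost surely on $\{s<s'\}$. As $s$ is atomless, $S(y)$ is almost surely a non-decreasing function of $s$. If $y$ is outside the support of $dH$, then $S(y)$ almost surely equals the value of $S$ at the nearest point of the support, so the same conclusion holds. A schedule is determined by its values at rational discounts, which completes the proof. ∎
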